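\documentclass[letterpaper,11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Tc}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{On Model-Based RIP-$1$ Matrices: A Short Proof by Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matrix has the model-based Restricted Isometry Property in the $\ell_1$ norm (RIP-$1$) if it nearly preserves the $\ell_1$ norm of every vector supported on a set from a prescribed family. Indyk and Razenshteyn~\cite{IR13} determined, up to constant factors, how many rows such a matrix needs for block-sparse and for tree-sparse vectors.

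We give a short, self-contained proof of their theorem, including its general forms. For the lower bound we round the matrix to a coarse grid and observe that sums of rounded columns are distinct lattice points of small norm. This replaces the generalized expanders, sparsification, packing lemma and volume estimate of the original proof, and it works for every isometry constant $\eps<1/3$. The upper bound reduces to a union bound dominated by a geometric series.
\end{abstract}

\section{Introduction}
\label{intro}

In sparse recovery one observes a linear sketch $Ax \in \Rbb^m$ of a signal $x \in \Rbb^n$ and looks for an approximation to $x$ that is nearly as good as the best one with $k$ non-zero coordinates. For the $\ell_1$ error, $m=\Theta(k\log(n/k))$ measurements are necessary and sufficient~\cite{CRT06,BGIKS08,DIPW10}. The usual route to the upper bound is the \emph{Restricted Isometry Property}, which asks that $A$ nearly preserve the norms of sparse vectors.

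Baraniuk et al.~\cite{BCDH10} proposed to shorten the sketch by allowing only supports from a family $\Mc_k$ of $k$-subsets of $[n]$, called a \emph{model}. Two standard examples are the block-sparse model $\Bc_{k,b}$ and the tree-sparse model $\Tc_k$ (see Section~\ref{s:def}). A matrix $A$ is \emph{$\eps$-$\Mc_k$-RIP-$p$} if
$$
    (1-\eps)\|x\|_p \leq \|Ax\|_p \leq (1+\eps)\|x\|_p
$$
whenever the support of $x$ is contained in a member of $\Mc_k$. For $p=2$ and constant $\eps$, it suffices to take $O(k+\log|\Mc_k|)$ rows~\cite{BCDH10}, which is $O(k)$ for trees and for blocks of length $\Omega(\log n)$.

Indyk and Razenshteyn~\cite{IR13} discovered that the answer for $p=1$ is different, and proved matching upper and lower bounds for both models. Their upper bounds come from expanders, for which Bah, Baldassarre and Cevher~\cite{BBC14} later designed efficient model-based recovery algorithms. Related lower bounds for unstructured sparsity and general $p$ appear in~\cite{AGR15,GMM22}. For the model-based lower bounds we know of no earlier proof other than the original one.

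\paragraph{Our results}
We give a simpler proof of the main theorem of~\cite{IR13}. Throughout, logarithms are natural unless a base is shown, and $\lambda=\log(en/k)$.

\begin{theorem}
    \label{main}
    Fix $0<\eps<1/3$.
    \begin{enumerate}
    \item If $k \geq 2b$, the least number of rows of an $\eps$-$\Bc_{k,b}$-RIP-$1$ matrix is
    $\Theta\left(k\left(1+\frac{\log(n/k)}{\log(eb)}\right)\right)$.
    \item If $k \geq 4\log_2(n+1)$, the least number of rows of an $\eps$-$\Tc_k$-RIP-$1$ matrix is
    $\Theta\left(\frac{k\lambda}{\log(e\lambda)}\right)$.
    \end{enumerate}
\end{theorem}

These are the bounds $k(1+\log_b(n/k))$ and $k\log(n/k)/\log\log(n/k)$ of~\cite{IR13}, written so that they also make sense when $b=1$ or $n/k$ is small. Like~\cite{IR13}, we derive them from a lower bound and an upper bound for general models (Theorems~\ref{lower} and~\ref{upper}). The lower bounds of~\cite{IR13} are stated for sufficiently small $\eps$. Ours hold for all $\eps<1/3$, and for general models the constant $1/3$ cannot be increased (Appendix~\ref{s:threshold}).

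\paragraph{Our techniques}
The original lower bound has two stages. First, a random sign argument and an inequality between the $\ell_1$, $\ell_2$ and $\ell_\infty$ norms show that a RIP-$1$ matrix is a ``generalized expander'', and hence that many of its columns can be made sparse. Second, a trade-off of Nachin~\cite{N10} is applied to the sparse matrix. The trade-off needs a large well-separated set of sparse vectors, a pigeonhole argument over the supports of their images, and a volume estimate.

We make the columns integral instead. Multiply $A$ by $s=\Theta(m/k)$ and round each entry toward zero. One choice of signs shows that many columns survive, in the weak sense that no model-sparse combination of them vanishes. Distinct integer vectors can simply be counted, so no approximate isometry has to be maintained, and the lower bound becomes a comparison of two binomial coefficients.

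Several ingredients are borrowed. The two hypotheses on the model, their verification for blocks and trees, and the idea of testing $A$ on a sign vector come from~\cite{IR13}. Counting images of sparse vectors is the strategy of~\cite{N10}, and our count of distinct column sums is the argument behind the Hamming bound for linear codes. Do Ba et al.~\cite{DIPW10} also round a measurement matrix in order to prove a lower bound. They keep $O(\log n)$ bits per entry so that the error is negligible, whereas our rounding may erase whole columns.

For the upper bound we keep the random graph approach of~\cite{IR13} and its two estimates for the number of model-sparse sets. We merge these estimates into one inequality (Lemma~\ref{count}) that has the same form as the probability that a set fails to expand. This removes the log-convexity argument and the endpoint calculations of the original proof.

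\section{Definitions}
\label{s:def}

Our terminology follows~\cite{IR13}. Let $1\leq k\leq n$.

\begin{definition}[Model, sparse set, sparse vector]
    A \emph{model} is a non-empty family $\Mc_k$ of $k$-subsets of $[n]$. The subsets of its members are the \emph{$\Mc_k$-sparse sets}, and the vectors supported on them are the \emph{$\Mc_k$-sparse vectors}. We write just \emph{sparse} when the model is clear.
\end{definition}

\begin{definition}[Block-sparse model]
    Let $b$ be a common divisor of $k$ and $n$, and split $[n]$ into blocks of size $b$. The members of $\Bc_{k,b}$ are the sets made up of exactly $k/b$ blocks.
\end{definition}

\begin{definition}[Tree-sparse model]
    Let $n=2^H-1$, and regard $[n]$ as the complete binary tree with $H$ levels. The members of $\Tc_k$ are the connected sets of $k$ vertices that include the root.
\end{definition}

Both general bounds are expressed through the function
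$$
    \Lambda(l)=\frac{\log(en/l)}{\log(ek/l)}=1+\frac{\log(n/k)}{\log(ek/l)},
    \qquad 0<l\leq k,
$$
which is non-decreasing and at least $1$. Since $\log(n/k)=\lambda-1$ and $1\leq\log(e\lambda)\leq\lambda$, the two values we need are
\begin{equation}
    \label{e:values}
    \Lambda(k/b)=1+\frac{\log(n/k)}{\log(eb)},
    \qquad\qquad
    \Lambda(l)=\Theta\left(\frac{\lambda}{\log(e\lambda)}\right)
    \quad\text{if } k/l=\Theta(\lambda).
\end{equation}
We freely use the estimates $(u/v)^v\leq\binom{u}{v}\leq(eu/v)^v$ for integers $1\leq v\leq u$.

\section{Rounding of RIP-$1$ matrices}

This section contains the only analytic step of the lower bound.

\begin{theorem}
    \label{rounding}
    Let $\Mc_k$ be a model in which all singletons are sparse, and let $A$ be an $m\times n$ matrix that is $\eps$-$\Mc_k$-RIP-$1$ with $0\leq\eps<1/3$. Given $s>0$, let $B$ be the integer matrix obtained by rounding each entry of $sA$ toward zero. Then every column of $B$ has $\ell_1$ norm at most $2s$, and the indices in $[n]$ can be labeled \emph{good} or \emph{bad} so that
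    \begin{enumerate}
        \item[(a)] $Bx\neq0$ for every non-zero sparse vector $x$ supported on good indices;
        \item[(b)] every sparse set contains at most $\dfrac{2m}{(1-3\eps)^2s}$ bad indices.
    \end{enumerate}
\end{theorem}

\begin{proof}
    Write $sA=B+R$, and let $a_j,b_j,r_j$ be the columns of $A,B,R$. The entries of $R$ lie in $(-1,1)$. Because we round toward zero,
    \begin{equation}
        \label{e:split}
        \|b_j\|_1+\|r_j\|_1=s\|a_j\|_1\leq(1+\eps)s\leq 2s.
    \end{equation}
    Call $j$ good if $\|r_j\|_1<(1-\eps)s$, and bad otherwise. For $x$ as in (a) we have
    $$
        \|Rx\|_1<(1-\eps)s\|x\|_1\leq\|sAx\|_1,
    $$
    and so $Bx\neq0$.

    For (b), let $T$ be a sparse set consisting of $t\geq1$ bad indices. By~\eqref{e:split}, $\|b_j\|_1\leq2\eps s$ for $j\in T$. Choose signs $x_j=\pm1$ for $j\in T$ one at a time, so that each $x_jr_j$ has a non-positive inner product with the sum of the earlier ones. Put $x_j=0$ outside $T$. Then
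    $$
        \|Rx\|_2^2\leq\sum_{j\in T}\|r_j\|_2^2\leq\sum_{j\in T}\|r_j\|_1\leq2st.
    $$
    By RIP-$1$ and the Cauchy--Schwarz inequality,
    $$
        (1-\eps)st\leq\|sAx\|_1\leq\|Bx\|_1+\sqrt{m}\,\|Rx\|_2\leq2\eps st+\sqrt{2mst}.
    $$
    This rearranges to $(1-3\eps)^2st\leq2m$.
\end{proof}

\section{Lower bounds for model-based RIP-$1$}

We first prove the general bound, and then specialize it to blocks and trees.

\begin{theorem}
    \label{lower}
    Let $2\leq l\leq k$ be an integer and let $0<\alpha\leq1$. Assume that in the model $\Mc_k$
    \begin{itemize}
        \item every $l$-subset of $[n]$ is sparse;
        \item some disjoint sparse sets, each of size at least $\alpha k$, together cover at least $\alpha n$ indices.
    \end{itemize}
    If an $m\times n$ matrix $A$ is $\eps$-$\Mc_k$-RIP-$1$ with $0\leq\eps<1/3$, then
    $$
        m\geq\frac{\alpha(1-3\eps)^2}{25}\cdot k\,\Lambda(l).
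    $$
\end{theorem}

\begin{proof}
    Apply Theorem~\ref{rounding} with
    $$
        s=\left\lceil\frac{4m}{\alpha(1-3\eps)^2k}\right\rceil.
    $$
    By (b), each of the given disjoint sets has at most $\alpha k/2$ bad indices. So the number $N$ of good indices is at least $\alpha n/2$.

    Let $u=\lfloor l/2\rfloor$, so that $l/3\leq u\leq l/2$. For each set of $u$ good indices, add up the corresponding columns of $B$. The indicator vectors of two such sets differ in at most $l$ coordinates, so by (a) the sums are all distinct.

    Each sum is a point of $\Zbb^m$ with $\ell_1$ norm at most $2su$. Any such point is the sum of a multiset of $2su$ vectors, each of which is zero or one of the $2m$ signed standard basis vectors. Counting multisets, and using $m/(su)\leq k/l$, we get
    $$
        \binom{N}{u}\leq\binom{2m+2su}{2su}\leq\left(\frac{2ek}{l}\right)^{2su}.
    $$
    Hence $\alpha n/l\leq N/u\leq(2ek/l)^{2s}$, where the last inequality is trivial if $N<u$.

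    It remains to take logarithms. Since $A$ is injective on a $k$-dimensional subspace, $m\geq k$. Thus the number under the ceiling in the definition of $s$ is at least $4/\alpha$, and in particular $s\geq\log(e/\alpha)$. Therefore
    $$
        \log\frac{en}{l}\leq\log\frac{e}{\alpha}+2s\log\frac{2ek}{l}\leq5s\log\frac{ek}{l},
    $$
    which gives $\Lambda(l)\leq5s\leq 25m/(\alpha(1-3\eps)^2k)$.
\end{proof}

For constant $\alpha$ and $\eps$ this is the bound $\Omega(k\log(n/k)/\log(k/l))$ of~\cite[Theorem~3]{IR13}, with two implicit conventions spelled out. First, the denominator has to be read as a constant when $l>k/2$, since $O(k\lambda)$ rows always suffice. Second, $l\geq2$ is necessary: the $k$-row matrix $(I_k\ \cdots\ I_k)$ is an exact isometry on $\Bc_{k,k}$-sparse vectors.

\begin{corollary}
    \label{block_lower}
    Let $k\geq2b$ and fix $0\leq\eps<1/3$. Every $\eps$-$\Bc_{k,b}$-RIP-$1$ matrix has
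    $\Omega\left(k\left(1+\frac{\log(n/k)}{\log(eb)}\right)\right)$ rows.
\end{corollary}

\begin{proof}
    A set of $k/b$ indices meets at most $k/b$ blocks, so it is sparse. The model has $\lfloor n/k\rfloor$ disjoint members, and they cover at least $n/2$ indices. Use Theorem~\ref{lower} with $l=k/b$ and $\alpha=1/2$, and then~\eqref{e:values}.
\end{proof}

\begin{corollary}
    \label{tree_lower}
    Let $k\geq4\log_2(n+1)$ and fix $0\leq\eps<1/3$. Every $\eps$-$\Tc_k$-RIP-$1$ matrix has $\Omega(k\lambda/\log(e\lambda))$ rows.
\end{corollary}

\begin{proof}
    The tree has $H\leq k/4$ levels. A set is sparse if, together with all its ancestors, it has at most $k$ vertices, because a rooted subtree can be grown one vertex at a time. Let $g$ be the integer with $k/4<2^g\leq k/2$. Then $1\leq g<H$ and $2n/k\leq2^{H-g}\leq8n/k$, so $H-g=\Theta(\lambda)$.

    Put $l=\lfloor k/(2(H-g))\rfloor$. Then $2\leq l\leq k$ and $k/l=\Theta(\lambda)$. Any $l$ vertices and their ancestors occupy fewer than $k/2$ vertices in the top $g$ levels and at most $l(H-g)\leq k/2$ vertices below them. So every $l$-set is sparse.

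    The bottom $g$ levels split into disjoint subtrees of size $2^g-1\geq k/8$. These contain all the leaves, and hence more than $n/2$ vertices. Each of them, with its ancestors, has at most $k/2+H\leq k$ vertices and is therefore sparse. Use Theorem~\ref{lower} with $\alpha=1/8$, and then~\eqref{e:values}.
\end{proof}

\section{Upper bounds for model-based RIP-$1$}

The matching construction depends only on the cardinality of the model.

\begin{theorem}
    \label{upper}
    Let $0<\eps<1$, and suppose that $|\Mc_k|\leq(en/l)^l$ for a real number $0<l\leq k$. Then there is an $\eps$-$\Mc_k$-RIP-$1$ matrix with columns of unit $\ell_1$ norm and with
    $$
        m=O\left(\frac{k\,\Lambda(l)}{\eps^2}\right)
    $$
    rows.
\end{theorem}

The general upper bound of~\cite{IR13} is $O(\eps^{-2}k\log(n/l)/\log(k/l))$ with $l=\log|\Mc_k|/\log(n/k)$, an expression that is meaningful for $l<k$. It follows from Theorem~\ref{upper}, because then $|\Mc_k|=(n/k)^l\leq(en/l)^l$ and $\Lambda(l)\leq\log(n/l)/\log(k/l)$.

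The proof uses two lemmas. Consider a bipartite multigraph in which each $j\in[n]$ sends $d$ edges to $[m]$. Let $\Gamma(T)$ be the set of neighbors of $T\subseteq[n]$, and let $A$ be the $m\times n$ matrix of edge multiplicities divided by $d$. The first lemma is due to Berinde et al.; we give their argument in terms of level sets.

\begin{lemma}[\cite{BGIKS08}]
    \label{expansion}
    If $|\Gamma(T)|\geq(1-\eps/2)d|T|$ for every sparse set $T$, then $A$ is $\eps$-$\Mc_k$-RIP-$1$.
\end{lemma}

\begin{proof}
    The columns of $A$ have unit $\ell_1$ norm, so $\|Ax\|_1\leq\|x\|_1$ for all $x$. Now let $x$ be sparse, and let $M_i$ be the largest $|x_j|$ over the neighbors $j$ of $i\in[m]$, or $0$ if there are none. The triangle inequality gives $d|(Ax)_i|\geq2M_i-\sum_{(j,i)}|x_j|$, where the sum is over the edges entering $i$. Summing over $i$ yields $d\|Ax\|_1\geq2\sum_iM_i-d\|x\|_1$. For $\tau\geq0$ the set $T_\tau=\set{j:|x_j|>\tau}$ is sparse, so
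    $$
        \sum_iM_i=\int_0^\infty|\Gamma(T_\tau)|\,\mathrm{d}\tau
        \geq(1-\eps/2)d\int_0^\infty|T_\tau|\,\mathrm{d}\tau
        =(1-\eps/2)d\|x\|_1.
    $$
    Thus $\|Ax\|_1\geq(1-\eps)\|x\|_1$.
\end{proof}

\begin{lemma}
    \label{count}
    Under the hypothesis of Theorem~\ref{upper}, for every $t\in[k]$ there are at most $(ek/t)^{(\Lambda(l)+1)t}$ sparse sets of size $t$.
\end{lemma}

\begin{proof}
    If $t\leq l$, their number is at most
    $$
        \binom{n}{t}\leq(en/t)^t=(ek/t)^{\Lambda(t)t}\leq(ek/t)^{\Lambda(l)t}.
    $$
    If $t>l$, it is at most
    $$
        |\Mc_k|\binom{k}{t}\leq(ek/l)^{\Lambda(l)l}(ek/t)^t\leq(ek/t)^{(\Lambda(l)+1)t},
    $$
    because $v\mapsto(ek/v)^v$ is increasing on $(0,k]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
    Set
    $$
        q=\lceil\Lambda(l)\rceil+2,\qquad
        d=\lceil2q/\eps\rceil,\qquad
        m=\lceil e^2d^2k/q\rceil=O(k\Lambda(l)/\eps^2),
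    $$
    and pick the endpoint in $[m]$ of every edge uniformly and independently.

    We use the textbook collision count for random expanders (see, e.g.,~\cite[Chapter~4]{V12}). Fix a set $T$ of size $t\in[k]$ and reveal its $dt$ edges in turn. Whatever happened before, an edge repeats an earlier endpoint with probability at most $dt/m$. If $|\Gamma(T)|<(1-\eps/2)d|T|$, then at least $qt$ edges are repeats. This has probability at most
    $$
        \binom{dt}{qt}\left(\frac{dt}{m}\right)^{qt}
        \leq\left(\frac{ed^2t}{qm}\right)^{qt}
        \leq\left(\frac{t}{ek}\right)^{qt}.
    $$
    By Lemma~\ref{count} and $q\geq\Lambda(l)+2$, the probability that some sparse set fails to expand is at most
    $$
        \sum_{t=1}^k\left(\frac{t}{ek}\right)^t\leq\sum_{t\geq1}e^{-t}<1.
    $$
    So some multigraph satisfies the hypothesis of Lemma~\ref{expansion}.
\end{proof}

\begin{corollary}
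    \label{block_upper}
    For $0<\eps<1$, some $\eps$-$\Bc_{k,b}$-RIP-$1$ matrix has
    $O\left(\frac{k}{\eps^2}\left(1+\frac{\log(n/k)}{\log(eb)}\right)\right)$ rows.
\end{corollary}

\begin{proof}
    With $l=k/b$ we have $|\Bc_{k,b}|=\binom{n/b}{l}\leq(en/l)^l$. Use Theorem~\ref{upper} and~\eqref{e:values}.
\end{proof}

\begin{corollary}
    \label{tree_upper}
    For $0<\eps<1$, some $\eps$-$\Tc_k$-RIP-$1$ matrix has
    $O\left(\frac{k}{\eps^2}\cdot\frac{\lambda}{\log(e\lambda)}\right)$ rows.
\end{corollary}

\begin{proof}
    A rooted subtree is determined by recording, for its vertices in preorder, which of the two children are present. So $|\Tc_k|\leq4^k$. Take $l=\min\set{k,2k/\lambda}$. If $l=k$, then $|\Tc_k|\leq\binom{n}{k}\leq(en/l)^l$. Otherwise $(en/l)^l\geq e^{\lambda l}=e^{2k}\geq|\Tc_k|$. In both cases $k/l=\Theta(\lambda)$, so Theorem~\ref{upper} and~\eqref{e:values} give the claim.
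\end{proof}

Corollaries~\ref{block_lower}--\ref{tree_upper} together prove Theorem~\ref{main}.

\appendix

\section{From RIP-$1$ to sparse recovery}

The upper bounds give $\ell_1/\ell_1$ recovery by a folklore argument, also recorded in~\cite{IR13}. Let $\Mc_k$ be $\Bc_{k,b}$ or $\Tc_k$. Take the matrix $A$ from Corollary~\ref{block_upper} or~\ref{tree_upper} with $\min\set{2k,n}$ in place of $k$, which increases the bound on the number of rows by at most a constant factor. Then RIP-$1$ applies to the difference of any two $\Mc_k$-sparse vectors. Moreover, $\|Az\|_1\leq\|z\|_1$ for all $z$, since the columns have unit norm.

Given $Ax$, output an $\Mc_k$-sparse vector $x^*$ that minimizes $\|Ax-Ax^*\|_1$. For every $\Mc_k$-sparse $x'$,
$$
    (1-\eps)\|x^*-x'\|_1\leq\|A(x^*-x')\|_1\leq2\|A(x-x')\|_1\leq2\|x-x'\|_1.
$$
Hence $\|x-x^*\|_1\leq\left(1+\frac{2}{1-\eps}\right)\|x-x'\|_1$.

\section{The constant $1/3$ in Theorem~\ref{lower}}
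\label{s:threshold}

We show that Theorem~\ref{lower} has no analogue for any fixed $\eps>1/3$. The example uses a specially built model, and makes no claim about blocks or trees.

Let $k\geq2$ and $n=k(2^k+1)$. Split $[n]$ into sets $Z,S_1,\ldots,S_{2^k}$ of size $k$. Let $\Mc_k$ consist of the sets $S_i$ and of all $k$-sets with at most two elements outside $Z$. The hypotheses of Theorem~\ref{lower} on the model hold with $l=2$ and $\alpha=1$, and $k\Lambda(2)=\Theta(k^2/\log k)$.

Write $x=(z,y)$, where $z$ is the restriction of $x$ to $Z$. The $k$-row matrix $A_1=(I_k\ \cdots\ I_k)$ preserves $\|y\|_1$ when $y$ is supported on one $S_i$. For $0<\eta<1$, apply Theorem~\ref{upper} to the model of all pairs in $[n]\setminus Z$, with $l=2$. This gives a matrix $A_2$ with $O(\eta^{-2}\log n)=O(k/\eta^2)$ rows such that $\|A_2y\|_1\geq(1-\eta)\|y\|_1$ whenever $y$ has at most two non-zero coordinates. Neither matrix increases any $\ell_1$ norm. So the map
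$$
    Ax=\left(z,\ \tfrac23A_1y,\ \tfrac23A_2y\right)
$$
satisfies $\frac23(1-\eta)\|x\|_1\leq\|Ax\|_1\leq\frac43\|x\|_1$ for every sparse $x$. Thus $A$ is $(1/3+\eta)$-$\Mc_k$-RIP-$1$ and has only $O(k/\eta^2)$ rows.

\end{document}
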